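\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dv}{\mathrm{d}_z}
\newcommand{\I}{\mathrm{i}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
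\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Gradient $\Gtwo$ Solitons]{The generality of gradient $\Gtwo$ solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant showed that solitons for the Laplacian flow of closed $\Gtwo$-structures depend locally on 16 functions of 6 variables, and left open the corresponding question for gradient solitons. It is shown here that, for every value of the soliton constant, the gradient solitons with nonconstant potential depend, up to diffeomorphism, on exactly 2 functions of 5 variables.

Three families attain this generality: cones over nearly K\"ahler manifolds, Calabi--Yau cylinders, and a family of steady solitons with nonzero torsion that is governed by a complex Monge--Amp\`ere equation. All the others together depend on functions of at most 4 variables. The proof uses the integrability of characteristics in place of an involutive prolongation.
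\end{abstract}

\subjclass{53E99, 53C29, 58A15}
\keywords{$\Gtwo$-structures, gradient solitons, characteristic variety}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The conventions for $\Gtwo$-structures used below are those of~\cite{BrRemarks}. The problem to be addressed is the one posed in~\cite[\S4]{BrSol}.

\subsection{Solitons}
A closed $\Gtwo$-structure $\sigma$ on $M^7$ determines a metric~$g$, a Hodge star, and a torsion form $\tau\in\Omega^2_{14}(M)$ with $\d{*\sigma}=\tau\w\sigma$. For a constant $\lambda$ and a vector field $X$, the pair $(\sigma,X)$ is a \emph{$\lambda$-soliton} for the Laplacian flow if
\[
\Delta_\sigma\sigma=\lambda\,\sigma+\cL_X\sigma .
\]
Following~\cite{BrSol}, we record a soliton as the pair $(\sigma,\beta)$, where $\beta=\tau-X\lhk\sigma$. Both $X$ and $\tau$ are algebraic functions of $(\sigma,\beta)$.

The soliton is \emph{gradient} if $X=\nabla f$. We call a gradient soliton \emph{proper} if $X\neq0$ on a dense set. Solitons are real-analytic~\cite{BrSol}, so on a connected manifold this only says that $f$ is not constant. Constant potentials have to be set aside in any count, since every torsion-free structure is a $0$-soliton with $X=0$; see Remark~\ref{rem:constant}.

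\subsection{Generality}
As in~\cite{BrSol}, generality will be measured by the growth of spaces of jets. By a \emph{class} we mean a collection of smooth solitons that is closed under diffeomorphisms and under restriction to open sets.

\begin{definition}
For a class $\cC$, consider the members defined near $0\in\bbR^7$ for which $\sigma_0$ is the standard $3$-form and the standard coordinates are geodesic normal at~$0$. Let $\cJ^k(\cC)$ be the set of $k$-jets at $0$ of these pairs $(\sigma,\beta)$, and let $d_k(\cC)$ be the dimension of its Zariski closure. We say that $\cC$ \emph{depends on $s$ functions of $n$ variables} if
\[
d_k(\cC)=s\,k^n/n!+O(k^{n-1}),
\]
and \emph{on functions of at most $n$ variables} if $d_k(\cC)=O(k^n)$.
\end{definition}

For an involutive system, this is Cartan's count modulo diffeomorphisms. Bryant~\cite{BrSol} proved that the soliton equations are involutive and that $\lambda$-solitons depend on $16$ functions of $6$ variables.

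\subsection{Gradient solitons}
Bryant also found that the gradient condition destroys involutivity and that two prolongations do not restore it. The generality of gradient solitons therefore remained unknown. Examples have been constructed by Ball~\cite{Ball}, Fowdar~\cite{Fowdar}, Haskins and Nordstr\"om~\cite{HN}, Haskins, Juneman and Nordstr\"om~\cite{HJN}, and Fino and Raffero~\cite{FR}. Structure theorems under global hypotheses are proved in~\cite{HKP,LMZ,Ng}.

The purpose of this article is to show that, for every $\lambda$, the proper gradient $\lambda$-solitons satisfy
\[
d_k=2\,k^5/5!+O(k^4),
\]
and to identify the solitons responsible for the leading term. The precise statement is Theorem~\ref{thm:main}. The lower bound comes from three explicit families (\S\ref{sec:basic}). For the upper bound, we use the fact that the fully prolonged system, although unknown, has a characteristic variety that is closed under Poisson brackets (\S\ref{sec:formal}). This severely restricts its components of dimension five or more (\S\S\ref{sec:generic}--\ref{sec:decomp}).

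\section{Basic Identities}\label{sec:basic}

\subsection{Expression on the level sets}
By~\cite[\S\S2, 4]{BrSol}, a gradient $\lambda$-soliton satisfies
\be\label{eq:soliton}
\begin{gathered}
\d\beta=\lambda\sigma,\qquad \d\sigma=0,\qquad \d{*\sigma}=\tau\w\sigma,\qquad \d{*\beta}=0,\\
\d X^\flat=0,\qquad X\lhk\beta=X\lhk\tau=0 .
\end{gathered}
\ee
The last identity goes back to Lotay and Wei~\cite{LW}.

Suppose that $u=|X|$ does not vanish, and set $e_0=X/u$ and $e^0=\d f/u$. Then
\[
\sigma=e^0\w\omega+\psi_+,\qquad {*\sigma}=\tfrac12\omega^2-e^0\w\psi_-,\qquad \beta=\tau-u\,\omega,
\]
where $\omega$ and $\psi=\psi_++\I\psi_-$ define an $\mathrm{SU}(3)$-structure on $e_0^\perp$, with complex structure~$J$, and $\tau$ is a primitive $(1,1)$-form. Thus $\beta=\omega(B\,\cdot,\cdot)$ for a Hermitian endomorphism $B$ of trace $-3u$, and $B$ is a scalar exactly where $\tau=0$.

Vectors and covectors will be identified by the metric when convenient, so that $J\eta=\eta\lhk\omega$. For a unit covector $\eta\perp e^0$,
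\be\label{eq:su2}
\omega=\eta\w J\eta+\omega_1,\qquad \psi=(\eta+\I J\eta)\w(\omega_2+\I\omega_3).
\ee
Here $(\omega_1,\omega_2,\omega_3)$ is a \emph{standard triple} on $F=\{e^0,\eta,J\eta\}^\perp$, meaning that it equals $(a^{12}+a^{34},\,a^{13}+a^{42},\,a^{14}+a^{23})$ in some orthonormal coframe.

Let $N=1/u$, let $\dd$ be the exterior derivative along the level sets of $f$, and let a prime denote the Lie derivative along $Ne_0$. Then \eqref{eq:soliton} gives
\be\label{eq:level}
\begin{aligned}
\dd\psi_+&=0,& \dd(\omega^2)&=0,& \dd\beta&=\lambda\psi_+,\\
\psi_+'&=\dd(N\omega),\quad& \omega\w\omega'+\dd(N\psi_-)&=N\tau\w\omega,\quad& \beta'&=\lambda N\omega .
\end{aligned}
\ee

\begin{proposition}\label{prop:umbilic}
Suppose that $X$ and $\tau$ vanish nowhere and that the level sets of $f$ are totally umbilic. Then $e_0$ is parallel and, on $M$,
\be\label{eq:product}
\d\omega=0,\quad \d\psi=\I\,\tau\w\omega,\quad \d\tau=\lambda\psi_+,\quad \d u=-\lambda e^0,\quad |\tau|^2=4\lambda .
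\ee
\end{proposition}

\begin{proof}
Let $\kappa$ be the principal curvature. Up to an infinitesimal rotation, $(\omega',\psi')$ is a dilation at rate $\kappa N$. Hence the $(1,1)$-part of $\omega'$ is $2\kappa N\omega$, and
\[
\psi_+'=3\kappa N\psi_++a\psi_-+\gamma\w\omega
\]
for a function $a$ and a $1$-form $\gamma$. Since $\dd\omega\w\omega=0$ and $\dd\omega\w\psi_+=0$, the equation $\psi_+'=\dd(N\omega)$ gives $\gamma=\dd N$, $a=0$, and $\dd\omega=3\kappa\psi_+$. In particular, $\dd\kappa=0$.

Because $\dd\psi_+=0$, the form $\dd\psi_-$ has type $(2,2)$. So \eqref{eq:level} gives
\be\label{eq:dpsi}
\dd\psi_-=\tau\w\omega-2\kappa\,\omega^2 ,
\ee
and therefore $\dd(\tau\w\omega)=0$. Also $\dd(\beta\w\omega)=0$, since $\dd\beta$ and $\dd\omega$ are multiples of~$\psi_+$. Subtracting gives $\dd u=0$. It follows that $\psi'=3\kappa N\psi$ and $\omega'=2\kappa N\omega$.

The primitive part of the derivative of \eqref{eq:dpsi} now gives $\tau'=\kappa N\tau$, while that of $\beta'=\lambda N\omega$ gives $\tau'=0$. Thus $\kappa=0$. This yields every assertion but the last, which is the equation $\dd(\tau\w\psi_-)=0$.
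\end{proof}

\subsection{Three families}
If $\tau\equiv0$, then $\cL_X\sigma=-\lambda\sigma$, so $\nabla X=-\frac\lambda3\,\mathrm{Id}$. Near a point where $X\ne0$, the metric is then a cone or a product, and the soliton has one of two well-known forms.

\begin{itemize}
\item[(a)] \emph{Cones} ($\lambda\neq0$). Here $\sigma=r^2\d r\w\omega+r^3\psi_+$ and $f=-\lambda r^2/6$, where $(\omega,\psi)$ is a nearly K\"ahler structure on a $6$-manifold.
\item[(b)] \emph{Cylinders} ($\lambda=0$). Here $\sigma=\d y\w\omega+\psi_+$ and $f$ is a nonzero multiple of~$y$, where $(\omega,\psi)$ is a Calabi--Yau structure on a $6$-manifold.
\end{itemize}
The third family has torsion.
\begin{itemize}
\item[(c)] \emph{Monge--Amp\`ere solitons} ($\lambda=0$). On a complex threefold, let $\varpi$ be a K\"ahler form, $\Upsilon$ a holomorphic volume form, and $\ell>0$ a pluriharmonic function without critical points, such that $\frac16\varpi^3=\frac14\ell^3\Re\Upsilon\w\Im\Upsilon$. Set
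\[
\sigma=\d y\w\varpi+\Re\Upsilon,\qquad f=-\log\ell .
\]
\end{itemize}
Each family is understood to contain every soliton that is locally of the stated form. Picard and Suan~\cite{PS} showed that the Laplacian flow of structures $\d y\w\varpi+\Re\Upsilon$ reduces to a parabolic Monge--Amp\`ere equation. Family (c) corresponds to local solutions of their equation whose K\"ahler form is stationary.

\begin{proposition}\label{prop:MA}
The members of \textup{(c)} are gradient $0$-solitons on which $X$ and $\tau$ vanish nowhere and $\beta\w\beta=0$.
\end{proposition}

\begin{proof}
The form $\sigma$ is closed. The pair $(\varpi/\ell,\Upsilon)$ is an $\mathrm{SU}(3)$-structure and $\varepsilon^0=\ell\,\d y$ is a unit form, so ${*\sigma}=\frac12\ell^{-2}\varpi^2-\ell\,\d y\w\Im\Upsilon$. Locally, let $\ell+\I\tilde\ell$ be holomorphic, and write $\d\ell+\I\,\d\tilde\ell=c\,\ell\,(\varepsilon^1+\I\varepsilon^2)$ with $c>0$ and $|\varepsilon^1|=1$. Decomposing $(\varpi/\ell,\Upsilon)$ as in \eqref{eq:su2} with $\eta=\varepsilon^1$ gives
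\[
\d{*\sigma}=c\,(\varepsilon^{012}\w\omega_2-\varepsilon^1\w\omega_1^2).
\]
Hence $\tau=c\,(2\varepsilon^{20}-\omega_2)$, while $X\lhk\sigma=-c\,(\varepsilon^{20}+\omega_2)$. So $\beta=3c\,\varepsilon^{20}=3\,\d\tilde\ell\w\d y$ is closed, which is the soliton equation.
\end{proof}

\begin{proposition}\label{prop:count}
Each of the families \textup{(a)}, \textup{(b)}, \textup{(c)} depends on $2$ functions of $5$ variables.
\end{proposition}

\begin{proof}
For (c), choose holomorphic coordinates with $\ell=\Re\zeta^1$ and $\Upsilon=\d\zeta^1\w\d\zeta^2\w\d\zeta^3$, and write $\varpi=\frac\I2\partial\bar\partial\varphi$. The defining condition becomes
\be\label{eq:MA}
\det\bigl(\partial^2\varphi/\partial\zeta^j\partial\bar\zeta^l\bigr)=(\Re\zeta^1)^3 .
\ee
Real hyperplanes are noncharacteristic. By the Cauchy--Kovalevskaya theorem, the $(k{+}2)$-jets of strictly plurisubharmonic solutions form a semialgebraic set of dimension $2k^5/5!+O(k^4)$. With a choice of frame included, this set maps semialgebraically onto~$\cJ^k$.

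Conversely, the jet of $\sigma$ and the $1$-jet of the Killing field $\partial_y$ determine the jets of $\partial_y$, $\varpi$ and $\Upsilon$, with the loss of a bounded number of derivatives. These determine the jet of $\varphi$ up to the choice of holomorphic coordinates and of a pluriharmonic function, which involves $O(k^3)$ parameters. The lost derivatives account for $O(k^4)$ parameters. So the fibers have dimension $O(k^4)$, which proves the claim for (c). The proof for (b) is the same, with $1$ on the right side of \eqref{eq:MA}.

The nearly K\"ahler equations $\d\omega=3\psi_+$, $\d\psi=-2\I\,\omega^2$ are involutive, with the same Cartan characters as the involutive Calabi--Yau equations $\d\omega=\d\psi=0$; see~\cite{Reyes} and~\cite[\S4]{BrAC}. Their spaces of jets therefore have the same dimensions. The link of a cone is a level set of $f$, so, given~$r$, the jets of the cone and of its link determine each other up to diffeomorphism. This proves the claim for (a).
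\end{proof}

\section{Formulation as a differential module}\label{sec:formal}

We now explain how to bound spaces of jets without assuming involutivity. The framework is that of Kolchin~\cite{Kolchin} and Johnson~\cite{Johnson}.

\subsection{Components}\label{ssec:components}
Let $\cS$ be a set of germs at $0\in\bbR^7$ of smooth vector-valued functions $Y=(Y^\alpha)$. Assume that each member has a representative whose small translates also belong to~$\cS$. Let $A$ be the real polynomial ring in the $Y^\alpha$ and all of their derivatives.

The elements of $A$ that vanish at $0$ on every member of $\cS$ form a radical differential ideal~$\mathfrak I$. By the Ritt--Raudenbush theorem~\cite{Kolchin}, $\mathfrak I$ is an irredundant intersection of finitely many prime differential ideals, its \emph{components}. Fix a component~$\fP$. Let $\bbF$ be the fraction field of $A/\fP$, and let $\bbF_k$ be the subfield generated by the derivatives of order at most~$k$. The dimension of the Zariski closure of the set of $k$-jets of $\cS$ is the maximum, over the components, of the transcendence degree of $\bbF_k$ over $\bbR$.

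Choose $p_0\notin\fP$ lying in all the other components. The sets $\{Y\in\cS: pp_0\ne0\text{ at }0\}$, for $p\notin\fP$, have the finite intersection property. Choose an ultrafilter containing them, and let `almost all' refer to it. Each $p\in\fP$ vanishes near $0$ for almost all germs, and each $p\notin\fP$ has one fixed nonzero sign near $0$ for almost all germs. These signs order~$\bbF$.

Let $\bbK$ be the real closure of $\bbF$ and let $\bbL=\bbK(\I)$. The derivations $\partial_n$ extend uniquely to $\bbL$. By the Tarski--Seidenberg theorem:
\begin{itemize}
\item[(T)] A semialgebraic condition on a finite jet holds over $\bbK$ if and only if it holds near $0$ for almost all members of $\cS$.
\end{itemize}
Pointwise linear algebra can thus be done over $\bbK$ and $\bbL$ just as over $\bbR$ and $\mathbb C$. We call elements of $\bbK$ \emph{real}. Inner products are extended bilinearly, so $|\xi|^2=\la\xi,\xi\ra$ can vanish for $\xi\neq0$. An element of $\bbL$ has \emph{order} $k$ if it is algebraic over $\bbF_k$.

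\subsection{Characteristics}
Let $\cE$ be the $\bbL$-vector space of K\"ahler differentials of $\bbL$ over $\mathbb C$, and write $\delta p$ for the differential of $p$. With $\partial_n\delta p=\delta\partial_np$, it is a module over the ring of differential operators $\cD=\bbL[\partial_1,\dots,\partial_7]$. The span $\cE_k$ of the differentials of elements of order $k$ has dimension $\operatorname{trdeg}\bbF_k$.

The graded module $\cM=\gr\cE$ over $\gr\cD=\bbL[\xi]$ is generated by the classes of the $\delta Y^\alpha$. Its support is the \emph{characteristic variety} $\Char\cE$, a cone in $\bbL^7$ that is invariant under conjugation. If this cone has dimension $n>0$, then
\be\label{eq:hilbert}
\dim\cE_k=e\,k^n/n!+O(k^{n-1}),
\ee
where $e$ is the sum of the degrees of the $n$-dimensional components, each multiplied by the length of $\cM$ at its generic point. The same holds for a submodule of $\cE$ with the induced filtration.

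For $p$ regarded as having order $k$, let $\dot p$ be the class of $\delta p$ in $\cM_k$. On quantities of order $0$, the dot is the usual first variation. In general $(\partial_np)^{\cdot}=\xi_n\dot p$, and terms of lower order are discarded.

A \emph{mode} at a covector $\xi\neq0$ is a linear map $\cM\to\bbL$ under which each polynomial acts by its value at~$\xi$. We also write $\dot p$ for the value of a mode on $\dot p$. A mode satisfies the symbol of every differential equation that holds in $\bbL$, and $\xi\in\Char\cE$ exactly when there is a nonzero mode at~$\xi$.

We use the integrability of characteristics, due to Guillemin, Quillen and Sternberg~\cite{GQS}, in the general form proved by Gabber~\cite{Gabber}. Gabber's theorem concerns a finitely generated module, with a good filtration, over a filtered ring whose graded ring is a commutative Noetherian $\mathbb Q$-algebra. It says that the radical of the annihilator of the graded module is closed under the Poisson bracket. The same then holds for its minimal primes. In our setting:
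\begin{itemize}
\item[(G)] If $\cE'\subseteq\cE$ is a submodule and $H,G\in\bbL[\xi]$ vanish on an irreducible component of $\Char\cE'$, then so does $\{H,G\}=\sum_n(H_{\xi_n}\partial_nG-G_{\xi_n}\partial_nH)$.
\end{itemize}
Here $\partial_n$ acts on the coefficients of a polynomial, as does the dot in the next lemma.

\begin{lemma}\label{lem:bracket}
Let $H$ and $G$ be homogeneous polynomials with coefficients of order~$0$. Let $Z$ be an irreducible component both of $\{H=G=0\}$ and of $\Char\cE'$. Then, for every mode at any $\xi$, and every $\xi'\in Z$ with $\d H_{\xi'}(\xi)=0$,
\[
\dot H(\xi')\,\d G_{\xi'}(\xi)=0 .
\]
\end{lemma}

\begin{proof}
If $\xi'\in Z$ has coordinates of order $0$, then $\{H,G\}(\xi')=0$ is an equation of order~$1$. Its symbol is
\[
\d H_{\xi'}(\xi)\,\dot G(\xi')-\d G_{\xi'}(\xi)\,\dot H(\xi')=0 .
\]
Such points are Zariski dense in $Z$, so this identity holds on all of $Z$.
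\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that $\sL(\partial)m+n=0$, where $m$ and $n$ are columns of order~$1$ and $\sL(\xi)$ is a matrix of linear forms with coefficients of order~$0$. If $\sL(\xi)$ is injective at $\xi$, then every mode at $\xi$ has $\dot m=0$ and $\dot n\in\operatorname{im}\sL(\xi)$.
\end{lemma}

\begin{proof}
The symbol of the equation is $\sL(\xi)\dot m=0$, so $\dot m=0$. By Cramer's rule, any row that annihilates $\operatorname{im}\sL(\xi)$ is the value at $\xi$ of a homogeneous polynomial row $\sC$, say of degree $r$, with $\sC\sL=0$ identically. The operator $\sC(\partial)\sL(\partial)$ then has order at most~$r$. Since $\sL(\partial)\delta m+\delta n$ has entries in $\cE_0$, it follows that $\sC(\partial)\delta n\in\cD_r\,\delta m+\cE_r$. Evaluating the mode in degree $r+1$ gives $\sC(\xi)\dot n=0$.
\end{proof}

\section{The indecomposable case}\label{sec:generic}

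This section is devoted to the proof of the following bound.

\begin{proposition}\label{prop:generic}
The class $\cC$ of gradient $\lambda$-solitons on which $X$, $\tau$ and $\beta\w\beta$ vanish nowhere has $d_k(\cC)=O(k^4)$.
\end{proposition}

\subsection{Removing the diffeomorphisms}
Let $\cS$ consist of the germs $(\sigma,\beta)$ of members of $\cC$ in arbitrary coordinates, and fix a component $\fP$.

When the unknowns are varied by their Lie derivatives along a vector field $v$, an element $p\in A$ varies by $\sum\mathsf G_n(p)v^n$, where the $\mathsf G_n(p)$ are differential operators. Each coefficient of $\mathsf G_n(p)$ is a derivation in $p$. These derivations preserve $\mathfrak I$, and hence $\fP$. So $\delta p\mapsto(\mathsf G_n(p))$ defines a $\cD$-linear map $\cE\to\cD^7$ that raises order by one. Let $\cE'$ be its kernel, and set $\Xi=\Char\cE'$.

The symbol of this map produces, at each $\xi$, the \emph{gauge modes}
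\[
\dot\sigma=\xi\w(v\lhk\sigma),\qquad\dot\beta=\xi\w(v\lhk\beta).
\]
These are nonzero for $v\neq0$, so the associated graded map is onto in large degrees. Consequently
\[
\dim\cE'_k=\dim\cE_k-7\tbinom{k+8}{7}+O(1),
\]
and $\gr\cE'$ is the kernel of the graded map in large degrees. In particular, a nonzero $\xi$ lies in $\Xi$ exactly when it carries a mode that is not a gauge mode.

The group of $(k{+}1)$-jets of diffeomorphisms fixing $0$ has dimension $7\binom{k+8}7-7$. Its product with $\cJ^k(\cC)$ maps onto the set of $k$-jets of $\cS$, and the fibers are orbits of~$\Gtwo$. Hence $d_k(\cC)=\max_\fP\dim\cE_k'+O(1)$. By \eqref{eq:hilbert}, it suffices to show that $\dim\Xi\le4$.

\subsection{The symbol}
By \eqref{eq:soliton}, wedging with $\xi$ annihilates the variations of $\sigma$, $*\sigma$, $\beta$, $*\beta$ and $X^\flat$ in any mode at $\xi$.

First, $\Xi$ lies in the quadric $H=|\xi|^2=0$. Indeed, if $|\xi|^2=1$, subtract a gauge mode to arrange that $\dot g(\xi,\cdot)=0$. Then $\dot\sigma$ is a variation of the induced $\mathrm{SU}(3)$-structure on $\xi^\perp$ that fixes its real $3$-form and the square of its $2$-form. Thus $\dot\sigma=0$, and then $\xi\w\dot\beta=0$ and $\xi\w{*\dot\beta}=0$ give $\dot\beta=0$.

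Now choose a unitary coframe $\theta^1,\theta^2,\theta^3$, with $\psi=\theta^1\w\theta^2\w\theta^3$, in which $B$ is diagonal with entries $b_1,b_2,b_3$. Write $\xi=\xi_0e^0+\eta$ with $\eta\perp e^0$. Introduce the linear coordinates $\eta_j=\la\theta^j,\eta\ra$ and $\bar\eta_j=\la\bar\theta^j,\eta\ra$, put $p_j=\eta_j\bar\eta_j$, and define
\be\label{eq:Q}
Q=\sum_{\text{cyclic}}b_3(b_1-b_2)^2p_1p_2
+\xi_0\,\frac{\eta_1\eta_2\eta_3-\bar\eta_1\bar\eta_2\bar\eta_3}{2\I}\prod_{j<l}(b_l-b_j).
\ee

\begin{lemma}\label{lem:symbol}
Let $\xi=\I e^0+\eta$, with $|\eta|^2=1$, belong to $\Xi$. In the notation of \eqref{eq:su2}, set
\[
\alpha=B\eta-\la B\eta,\eta\ra\eta,\qquad \Pi=\omega_1+\I\omega_2,\qquad \Phi=\alpha\w(\alpha\lhk\Pi).
\]
Then $Q(\xi)=0$. If moreover $\Phi\neq0$ and $|\alpha|^2=0$, there is a mode at $\xi$ with $\dot\sigma=\xi\w\Phi$.
\end{lemma}

\begin{proof}
Take a mode that is not a gauge mode. A gauge mode varies $X^\flat$ by $\la X,v\ra\xi$ and $X$ by $-\xi(X)v$, so we can arrange that $(X^\flat)^{\cdot}=0$ and that $\dot X$ is a multiple of~$X$. Then $\dot e^0=n\,e^0$ for some $n$, and $\dot\omega$, $\dot\psi_+$, $\dot\beta$ are forms on $e_0^\perp$. The symbol equations give
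\[
\dot\beta=0,\qquad \dot\psi_+=-\I\,\eta\w(\dot\omega+n\omega),\qquad \eta\w\omega\w\dot\omega=0 .
\]
In particular $\dot\sigma=-\I\,\xi\w(\dot\omega+n\omega)$. Write
\[
\dot\omega+n\omega=c\,\eta\w J\eta+\eta\w\gamma_1+J\eta\w\gamma_2+\Theta,
\]
where $\gamma_1,\gamma_2,\Theta$ are forms on $F$, and let $\Theta^+=\sum x_a\omega_a$ be the self-dual part of $\Theta$.

The equation $\eta\w\omega\w\dot\omega=0$ gives $\gamma_2=0$ and $x_1=n$. Varying $\omega\w\psi_+=0$ gives $\gamma_1=0$, $x_3=0$ and $x_2=\I n$. Varying the volume normalization gives $\dot\omega\w\omega^2=\dot\psi_+\w\psi_-$, that is, $c=2n$. Thus
\be\label{eq:mode}
\dot\sigma=-\I\,\xi\w(2n\,\eta\w J\eta+\Theta),\qquad\Theta^+=n\,\Pi .
\ee
Since the mode is not zero, $\Theta\neq0$. Modulo $\eta$ we have $\beta\equiv-J\eta\w\alpha+\beta_F$, where $\beta_F$ is the restriction of $\beta$ to $F$. Varying $\beta\w\psi_+=0$ therefore gives
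\be\label{eq:alphaTheta}
\alpha\w\Theta=0,\qquad\beta_F\w\Theta=0 .
\ee

The form $\Phi$ satisfies $\alpha\w\Phi=0$ and $\Phi^+=\frac12|\alpha|^2\Pi$. We claim that, if $\Phi\ne0$, then $\Theta$ is a multiple of $\Phi$. The equation $\alpha\w\Theta=0$ says that $\alpha\lhk\Theta^-=n\,\alpha\lhk\Pi$, and it is enough to see that this system in the four unknowns $(n,\Theta^-)$ has rank three. If $|\alpha|^2\ne0$, then $\alpha\lhk\Lambda^2_-$ has dimension three. If $|\alpha|^2=0$, then $\alpha\lhk\Lambda^2_\pm$ are the two isotropic planes through $\alpha$. They meet only in the line of $\alpha$, so $\Phi\neq0$ implies $\alpha\lhk\Pi\notin\alpha\lhk\Lambda^2_-$. This proves the claim, and the last assertion of the lemma follows from \eqref{eq:mode}.

Whether or not $\Phi$ vanishes, \eqref{eq:alphaTheta} now gives $\beta_F\w\Phi=0$. As multiples of the volume forms of $F$ and $e_0^\perp$,
\[
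\begin{aligned}
\beta_F\w\alpha\w(\alpha\lhk\omega_1)&=\beta\w\eta\w J\eta\w B\eta\w JB\eta=\textstyle\sum_{\text{cyclic}}b_3(b_1-b_2)^2p_1p_2,\\
\beta_F\w\alpha\w(\alpha\lhk\omega_2)&=\omega_3(\alpha,B\alpha)=\psi_-(\eta,B\eta,B^2\eta).
\end{aligned}
\]
These identities are polynomial, so they need only be checked for real $\eta$, where $\alpha$ can be taken to be a multiple of the first element of a standard coframe. By the Vandermonde formula, $\beta_F\w\Phi=Q(\xi)$.
\end{proof}

Thus $\Xi\subset\{H=\xi_0Q=0\}$. The three numbers $b_3(b_1-b_2)^2,\dots$ all vanish only if $B$ is a scalar or has rank one, and both cases are excluded in $\cC$. So $Q$ is not a multiple of~$H$, and $\dim\Xi\le5$. It remains to show that no component of $\{H=\xi_0Q=0\}$ lies in $\Xi$.

\subsection{The quartic}
The ring $\bbL[\xi]/(H)$ is factorial, since $H$ has rank at least five, and it is free over $\bbL[\eta]$ with basis $1,\xi_0$.

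If the $b_j$ are distinct, then $Q$ is irreducible in this ring. To see this, note that every factor is a weight vector for the diagonal torus of $\mathrm{SL}(3)$. The linear weight vectors are $\xi_0$, $\eta_j$ and $\bar\eta_j$. The first does not divide $Q$, because the cyclic sum in \eqref{eq:Q} has no term $p_j^2$ and so is not a multiple of $p_1+p_2+p_3$. The others do not divide the coefficient of~$\xi_0$. Up to permutation and conjugation, an irreducible quadratic weight vector is either a combination of the $p_j$ or has the form $a\xi_0\eta_1+b\bar\eta_2\bar\eta_3$ with $ab\ne0$. An invariant product of two of these either has no $\xi_0$-term or has a term $p_1^2$, so it is not $Q$.

If instead two eigenvalues coincide, then $Q$ is a nonzero multiple of $p_j(p_l+p_m)$, where $b_j$ is the simple eigenvalue. The factor $p_l+p_m$ is irreducible, and the two factors of $p_j$ are conjugate.

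Suppose that $\Xi$ contains a component of $\{H=Q=0\}$. It then contains the conjugate component as well. After relabeling, $b_1\neq b_2$ and $\Xi\supset\{H=G=0\}$, where one of the following holds:
\[
G=Q\text{ and }b_3\ne0;\qquad G=p_2\text{ and }b_1=b_3;\qquad G=p_2+p_3\text{ and }b_2=b_3 .
\]
With $e^1=\Re\theta^1$, consider the orthogonal null covectors
\[
\xi=\I e^0+e^1+\theta^2,\qquad \xi'=-\I e^0+e^1-\bar\theta^2 .
\]
At $\xi$ we have $p_2=0$ and $\eta_3=\bar\eta_3=0$. At $\xi'+t\xi$ we have $p_1=(1+t)^2$, $p_2=-4t$ and $\eta_3=\bar\eta_3=0$. So, in all three cases,
\[
G(\xi)=G(\xi')=0,\qquad\d G_{\xi'}(\xi)\neq0 .
\]

In particular $\xi\in\Xi$. In Lemma~\ref{lem:symbol}, $\alpha=(b_2-b_1)\theta^2$ is null and $\Phi=\I(b_2-b_1)^2\,\theta^2\w\bar\theta^3$. Hence there is a mode at $\xi$ with $\dot\sigma=\xi\w\theta^2\w\bar\theta^3$. Any variation of a $\Gtwo$-structure satisfies
\[
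\la v\lhk\dot\sigma,\,v\lhk\sigma\ra=\dot g(v,v)+\tfrac12(\tr\dot g)\,|v|^2 .
\]
(By $\Gtwo$-equivariance, it is enough to check this on the rescaling of one coframe element.) Taking $v=\xi'$ gives
\[
-\dot H(\xi')=\dot g(\xi',\xi')=2\,\sigma(\xi',\xi,\bar\theta^3)=4 .
\]
This contradicts Lemma~\ref{lem:bracket}.

\subsection{The hyperplane}
Finally, suppose that $\{H=\xi(X)=0\}$ is a component of $\Xi$. By (G), $\cL_Xg$ vanishes on the null vectors of $X^\perp$, so the level sets of $f$ are totally umbilic. By (T), the conclusions of Proposition~\ref{prop:umbilic} hold over $\bbK$.

Since $\tau$ is primitive and nonzero, there is a null $\eta\perp e^0$ with $\tau(\eta,J\eta)\neq0$. Both $\eta^{1,0}$ and $\eta^{0,1}$ are then nonzero. Consider a mode at $\eta$. Because $\d e^0=0$, subtracting a gauge mode makes $\dot e^0=0$. The symbol of $\cL_{e_0}g=0$ then gives $\dot e_0=0$. By \eqref{eq:product}, $\dot u=0$, and wedging with $\eta$ annihilates the variations of $\omega$, $\psi$, $\bar\psi$ and $\tau$.

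Now $\dot\psi$ has type $(3,0)+(2,1)$, and $\eta\w\dot\psi=0$ shows that its $(2,1)$-part is $\eta^{0,1}\w(v\lhk\psi)$ for some $v$ of type $(1,0)$. Subtract the gauge mode of $v$, which does not affect $\bar\psi$. Then $\dot\psi$ is a multiple of $\psi$, and hence is zero. Treat $\bar\psi$ in the same way.

The forms $\dot\omega$ and $\dot\tau$ now have type $(1,1)$, so both are multiples of the primitive form $\eta\w J\eta$. Varying $\tau\w\omega^2=0$ gives $\la\tau,\dot\omega\ra=0$, so $\dot\omega=0$. Varying $|\tau|^2=4\lambda$ then gives $\dot\tau=0$. Every mode at $\eta$ is therefore a gauge mode, contrary to $\eta\in\Xi$. This completes the proof of Proposition~\ref{prop:generic}.\qed

\section{The decomposable case}\label{sec:decomp}

When $B$ has rank one, $Q$ vanishes identically, and one has to look beyond the symbol of \eqref{eq:soliton}. This section proves the following.

\begin{proposition}\label{prop:decomp}
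Let $\cC$ be the class of gradient $\lambda$-solitons on which $X$ vanishes nowhere, $\beta\w\beta=0$, and no nonempty open subset is a Monge--Amp\`ere soliton. Then $d_k(\cC)=O(k^4)$.
\end{proposition}

Differentiating $\beta\w\beta=0$ gives $\lambda\,\beta\w\sigma=0$, so only $\lambda=0$ occurs. Below, the indices $a,b,c$ range over $\{0,1,2\}$ and $i,j,l,p$ over $\{1,2\}$. Repeated indices are summed, and $\epsilon_{12}=\epsilon_{012}=1$.

\subsection{Adapted coordinates}
We write the equations in terms of a coassociative fibration, in the manner of Donaldson~\cite{Donaldson}. Apply \eqref{eq:su2} with $\eta$ in the image of $B$, and set
\[
(\vartheta^0,\vartheta^1,\vartheta^2)=(-e^0,\eta,J\eta),\qquad(\gamma_0,\gamma_1,\gamma_2)=(-\omega_1,\omega_2,-\omega_3).
\]
The $\gamma_a$ are again a standard triple. With $T=\frac12\epsilon_{abc}\vartheta^{ab}\w\gamma_c$, one has
\[
\begin{gathered}
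\sigma=-\vartheta^{012}+\vartheta^a\w\gamma_a,\qquad {*\sigma}=\mathrm{vol}_F-T,\\
\beta=-3u\,\vartheta^{12},\qquad \tau\w\sigma=\d f\w(2\,\mathrm{vol}_F+T).
\end{gathered}
\]
Put $x^0=s=\mathrm e^{-f}$ and $w=s^3$. The forms $\beta$ and $*\beta$ are closed and decomposable. So there are local coordinates $(x^0,x^1,x^2,z^1,\dots,z^4)$ in which
\[
\beta=-3\,\d x^{12},\qquad s^2\,\d s\w\mathrm{vol}_F=\d s\w\mu,\qquad\text{where }\mu=\d z^{1234}.
\]
The fibers of $x$ are tangent to $F$. The horizontal space $F^\perp$ is spanned by $\partial_1$, $\partial_2$ and $\partial_0+W$, where $\partial_a=\partial/\partial x^a$ and $W$ is vertical.

Define vertical $2$-forms $\Omega_a$ by $\vartheta^a\w\gamma_a=\d x^a\w\Omega_a$. For vertical $2$-forms, define a product by $S\w S'=2(S\cdot S')\,\mu$ on the fibers. Since $\d s=su\,\vartheta^0$ and $\d x^{12}=u\,\vartheta^{12}$,
\be\label{eq:alg}
\Omega_i\cdot\Omega_j=h_{ij},\qquad\Omega_0\cdot\Omega_i=0,\qquad\Omega_0\cdot\Omega_0=\det h,
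\ee
where $h_{ij}=s^{-2}g(\partial_i,\partial_j)$. Let $c^{ij}=\epsilon_{ip}\epsilon_{jl}h_{pl}$ be the cofactor matrix of $h$. Then
\[
T=s\,\bigl(\d x^{12}\w\Omega_0+\d x^{20}\w c^{1j}\Omega_j+\d x^{01}\w c^{2j}\Omega_j\bigr).
\]

Let $\dv$ be the exterior derivative along the fibers, let $D=\partial_0+\cL_W$, and set
\[
C^{ij}=\dv c^{ij},\qquad U_{ia}=\partial_i\Omega_a,\qquad m^j=\partial_ic^{ij}.
\]
Decompose forms by horizontal and vertical degree. The $(1,3)$ and $(2,2)$ parts of $\d\sigma=0$ are
\be\label{eq:E1}
\dv\Omega_a=0,\qquad\partial_1\Omega_2=\partial_2\Omega_1,\qquad D\Omega_i=\partial_i\Omega_0 .
\ee
The $(1,4)$, $(3,2)$ and $(2,3)$ parts of $\d{*\sigma}=\tau\w\sigma$ are
\be\label{eq:E2}
\cL_W\mu=0,\qquad D\Omega_0+\partial_i(c^{ij}\Omega_j)=0,\qquad \partial_lW\lhk\mu=w\,\epsilon_{li}\,C^{ij}\w\Omega_j .
\ee

Two consequences will be needed. Applying $\dv$ to the middle equation of \eqref{eq:E2} gives
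\be\label{eq:A}
\dv m^j\w\Omega_j+C^{ij}\w U_{ij}=0 .
\ee
Also, \eqref{eq:alg}--\eqref{eq:E2} give $Dh_{ij}=-2\,\Omega_0\cdot U_{ij}$. Computing $\partial_iDc^{ij}$ from this gives
\be\label{eq:B}
Dm^j+C^{ij}(\partial_iW)+2\,\epsilon_{ip}\epsilon_{jl}\,U_{i0}\cdot U_{pl}=0 .
\ee

Let $\cS$ be the set of germs $(s,\Omega_a,W)$ that arise from $\cC$, with the base point translated to the origin. The pair $(\sigma,\beta)$ is a polynomial function of these unknowns. The $z$-coordinates can be changed by any family of volume-preserving maps depending on~$x^0$. The $(k{+}1)$-jets of such changes that are tangent to the identity form a group of dimension $3k^5/5!+O(k^4)$. This group acts freely on $k$-jets of metrics, and it does not alter the jet in normal coordinates. So it suffices to prove that $\dim\cE_k\le3k^5/5!+O(k^4)$ for every component $\fP$ of $\cS$.

\subsection{The symbol}
For a covector $\xi$, put $\xi_0=\xi(\partial_0+W)$ and $\xi_i=\xi(\partial_i)$, and let $\chi$ be the restriction of $\xi$ to~$F$. From now on, $F$ carries the metric $s\,g|_F$, whose volume form is $\mu$. Set
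\[
H=s^2|\xi|^2_g=\xi_0^2/\det h+h^{ij}\xi_i\xi_j+w|\chi|^2 .
\]

Equations \eqref{eq:alg}--\eqref{eq:B} are invariant under constant linear changes of $(x^1,x^2)$ of positive determinant, provided that $x^0$ is multiplied by the determinant and $w$ is treated as a scalar. In pointwise calculations we may therefore take $h_{ij}=\delta_{ij}$. The $\Omega_a$ then form a standard triple, and the operators $J_a\chi=\chi\lhk\Omega_a$ satisfy $J_0J_1=J_2$.

Put $\Phi_a=\chi\w J_a\chi$. For a $1$-form $\kappa$ and a $2$-form $S$ on $F$, the following identities are checked by taking $\chi$ to be the first element of a standard coframe:
\be\label{eq:ids}
\begin{gathered}
\chi\w\Omega_a=-J_a\chi\lhk\mu,\qquad \Phi_a\cdot\Omega_b=\tfrac12|\chi|^2\delta_{ab},\\
|\chi|^2\,\chi\w S=2(S\cdot\Phi_a)\,\chi\w\Omega_a,\qquad \kappa\w\Phi_b=\epsilon_{abc}\la\kappa,J_c\chi\ra\,\chi\w\Omega_a,\\
|\chi|^2S=2(S\cdot\Omega_a)\,\Phi_a\quad\text{if }\chi\w S=0 .
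\end{gathered}
\ee
Introduce the $3$-vectors and scalars
\[
\begin{gathered}
\eta=(0,\xi_1,\xi_2),\qquad\nu=(0,-\xi_2,\xi_1),\qquad\hat\xi=(-\xi_0,\xi_1,\xi_2),\\
\rho=\xi_1^2+\xi_2^2,\qquad q=\xi_0^2+\rho .
\end{gathered}
\]
A vector in place of an index denotes contraction. Thus $J_\nu=\nu^aJ_a$ and $C_{\eta\nu}=\xi_i\nu^jC^{ij}$.

Away from $\xi=0$ we have $\dot s=0$, and the symbols of \eqref{eq:E1} and \eqref{eq:E2} are
\begin{gather}
\chi\w\dot\Omega_a=0,\qquad\xi_1\dot\Omega_2=\xi_2\dot\Omega_1,\qquad\xi_0\dot\Omega_i+\chi\w J_i\dot W=\xi_i\dot\Omega_0,\label{eq:S1}\\
\xi_0\dot\Omega_0+\chi\w J_0\dot W+\xi_i\dot\Omega_i+\dot m^j\Omega_j=0,\label{eq:S2}\\
\chi(\dot W)=0,\qquad\xi_l\dot W=-w\,\epsilon_{li}\,\dot c^{ij}J_j\chi .\label{eq:S3}
\end{gather}
Note that $\dot m=0$ means that $\xi_l\dot h_{ij}$ is totally symmetric.

\begin{lemma}\label{lem:three}
The localization of $\cM$ at the prime $(\xi_1,\xi_2)$ has length at most $3$.
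\end{lemma}

\begin{proof}
In this localization, $\xi_0$ and $H$ are units. By \eqref{eq:B}, $\dot m=0$, so $\xi_i\xi_j\tr\dot h=\rho\,\dot h_{ij}$. Also $\xi_0\dot h_{ij}=-2\xi_i\,\Omega_0\cdot\dot\Omega_j$ and $2\,\Omega_0\cdot\dot\Omega_0=\tr\dot h$. Using \eqref{eq:S1} and \eqref{eq:S3}, we get
\[
\xi_0^2\dot h_{ij}=-\xi_i\xi_j\tr\dot h+2\,\Omega_0\cdot(\chi\w J_j\xi_i\dot W)=-(\rho+w|\chi|^2)\,\dot h_{ij}.
\]
Hence $\dot h=0$, and so $\xi_l\dot W=0$. By \eqref{eq:S1}, \eqref{eq:S2} and Nakayama's lemma, the components of $\dot W$ generate the localization. Three of them suffice, since $\chi(\dot W)=0$.
\end{proof}

By \eqref{eq:hilbert}, it remains to exclude a component $Z\neq\{\eta=0\}$ of $\Char\cE$ with $\dim Z\ge5$. Suppose that there is one, and take a nonzero mode at a general point $\xi\in Z$.

Equations \eqref{eq:A} and \eqref{eq:B} together have the form required by Lemma~\ref{lem:sub}, with
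\[
\sL(\xi)y=(\chi\w y^j\Omega_j,\ \xi_0y).
\]
This map is injective unless $\xi_0=0$ and $\chi$ lies in an eigenspace of $J_0$, which happens only on a set of dimension four. So the lemma applies at $\xi$, and $\dot m=0$.

Since $\eta\ne0$, there are a $2$-form $V$ and a scalar $\phi$ with $\dot\Omega_i=\xi_iV$ and $\dot h_{ij}=\phi\,\xi_i\xi_j$. Now \eqref{eq:S3} and \eqref{eq:S1} give
\be\label{eq:Vphi}
\dot c^{ij}=\phi\,\nu^i\nu^j,\qquad\dot W=-w\phi\,J_\nu\chi,\qquad\dot\Omega_0=\xi_0V-w\phi\,\Phi_0 .
\ee
Varying the first two equations of \eqref{eq:alg} gives $V\cdot\Omega_a=\frac12\phi\,\hat\xi_a$. In particular $V\neq0$, for otherwise the mode would vanish. The last line of \eqref{eq:ids} and equation \eqref{eq:S2} become
\be\label{eq:null}
|\chi|^2V=\phi\,\Phi_{\hat\xi},\qquad qV=-w\phi\,\Phi_{\hat\xi}.
\ee
Therefore $H=0$ on $Z$.

Suppose that $G=|\chi|^2$ also vanishes on $Z$. Then $Z$ is the irreducible variety $\{q=|\chi|^2=0\}$. At a general point of it, $\Phi_{\hat\xi}\neq0$, because the $J_a\chi$ span a plane and the null vectors $\hat\xi$ span $\bbL^3$. So $\phi=0$, the form $V$ is anti-self-dual, $\dot\Omega_a=\xi_aV$, and $\dot h=0$, $\dot W=0$. The mode thus moves the conformal structure of $F$ and fixes its volume form. Hence $\dot H(\xi')$ is a nonzero trace-free quadratic form in $\chi'$.

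Choose a null $\chi'$ on which this form is nonzero and with $\la\chi,\chi'\ra\neq0$. Then choose a null $(\xi_0',\xi_1',\xi_2')$ so that $\d H_{\xi'}(\xi)=0$. The resulting $\xi'\in Z$ contradicts Lemma~\ref{lem:bracket}. So $|\chi|^2\neq0$ at a general point of $Z$.

\subsection{The next obstruction}
By \eqref{eq:null}, we can scale the mode so that $\phi=|\chi|^2$. Since $q=-w|\chi|^2$, we then have
\[
V=\Phi_{\hat\xi},\qquad\dot\Omega_0=\xi_0\Phi_\eta+\rho\,\Phi_0,\qquad\dot W=q\,J_\nu\chi .
\]
Moreover $\dot C^{ij}=\dot c^{ij}\chi$ is not zero, so $C\neq0$ over $\bbK$.

Write $U_{ia;b}=U_{ia}\cdot\Phi_b$ and $C_{ij;b}=\la C^{ij},J_b\chi\ra$. These are, respectively, quadratic and linear in~$\chi$. Define real polynomials in $(\eta,\chi)$ by
\be\label{eq:P}
\begin{aligned}
P_0&=2U_{\nu\nu;0}+C_{\eta\eta;\nu},\\
P_1&=2U_{\nu a;a}-C_{\eta\eta;0},\\
P_2&=2U_{\nu\eta;0}-2U_{\nu0;\eta}+C_{\eta\eta;\eta}+2w|\chi|^2C_{\eta l;l}.
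\end{aligned}
\ee

\begin{lemma}\label{lem:P}
The polynomials $P_0$ and $\xi_0P_1+P_2$ vanish on $Z$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sub} provides $y=(y^1,y^2)$ with $\sL(\xi)y+\dot n=0$. The part that comes from \eqref{eq:A} is
\[
\chi\w y^j\Omega_j+|\chi|^2\chi\w U_{\nu\nu}+C_{\eta\eta}\w\Phi_{\hat\xi}=0 .
\]
The forms $\chi\w\Omega_a$ are independent. Setting $y^0=0$ and using \eqref{eq:ids}, we find
\be\label{eq:y}
y^a=-2U_{\nu\nu;a}-\epsilon_{abc}\,\hat\xi_b\,C_{\eta\eta;c}.
\ee
For $a=0$, this says that $P_0=0$.

By \eqref{eq:E2}, $\nu^i\partial_iW=wJ_lC_{\eta l}$. So the part that comes from \eqref{eq:B} is $R^j=0$, where
\[
R^j=\xi_0y^j+q\,C_{\eta j;\nu}+q\,\nu^jC_{\eta l;l}
+2\epsilon_{jl}(\xi_0U_{\nu l;\eta}+\rho\,U_{\nu l;0})+2\nu^jU_{\nu0;\hat\xi}\,.
\]
Substitute \eqref{eq:y} for $y^1$ and $y^2$, so that $R^j$ becomes a polynomial and
\[
\xi_jy^j=-2U_{\nu\nu;\eta}-\xi_0C_{\eta\eta;\nu},\qquad
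\nu^jy^j=-2U_{\nu\nu;\nu}+\xi_0C_{\eta\eta;\eta}+\rho\,C_{\eta\eta;0}.
\]
Using $\xi_i\xi_j+\nu^i\nu^j=\rho\,\delta_{ij}$, one finds that, on the quadric $H=0$,
\[
\xi_jR^j=\rho\,P_0,\qquad\nu^jR^j=-\rho\,(\xi_0P_1+P_2).
\]
The quadric is irreducible, so $R^j=P_0\,\xi_j-(\xi_0P_1+P_2)\,\nu^j$ on all of it. Since $\nu\neq0$ at a general point of $Z$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:v}
There is a real vector $v=v^i\partial_i\neq0$ such that $Z=\{H=\xi(v)=0\}$ and
\be\label{eq:v}
C^{ij}=v^iv^j\kappa\ \text{ with }\kappa\ne0,\qquad v^i\partial_i\Omega_0=0,\qquad v^i\partial_i\Omega_j\in\operatorname{span}(\Omega_1,\Omega_2).
\ee
\end{lemma}

\begin{proof}
Since $C\ne0$, the polynomial $P_0$ is not zero. Forgetting $\xi_0$ is a finite map on the quadric, so it carries $Z$ onto a component of $\{P_0=0\}$. Let $G\in\bbK[\eta,\chi]$ be the irreducible factor of $P_0$ over $\bbK$ that vanishes on this component. By Lemma~\ref{lem:P}, $G$ divides $P_2^2+(\rho+w|\chi|^2)P_1^2$. Hence $P_1$ and $P_2$ vanish at every real zero of~$G$.

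We claim that $G$ does not involve $\chi$. Otherwise, fix a real $\eta$ for which $C_{\eta\eta}\neq0$ and $G(\eta,\cdot)$ is not constant. The quadratic part of $P_0(\eta,\cdot)$ is invariant under the circle generated by $J_0$. So it is either zero or definite on some $2$-plane, and in the latter case it is not a product of real linear forms. Thus $P_0(\eta,\cdot)$ is irreducible over $\bbK$, and $G(\eta,\cdot)$ is a constant multiple of it. It follows that $P_1(\eta,\cdot)$ vanishes at all real zeros of $P_0(\eta,\cdot)$. This is impossible near $\chi=0$, where both vanish and their linear parts $C_{\eta\eta;\nu}$ and $-C_{\eta\eta;0}$ are independent. The claim follows.

Consequently $Z=\{H=0,\ \eta\in\bbL\eta_*\}$ for some $\eta_*\neq0$. This set is invariant under $\xi_0\mapsto-\xi_0$, so $P_0$, $P_1$ and $P_2$ vanish at $(\eta_*,\chi)$ for all $\chi$. Their linear and cubic parts in $\chi$ give
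\be\label{eq:Cstar}
C_{\eta_*\eta_*}=0,\qquad J_lC_{\eta_*l}=0 .
\ee
Suppose that $\eta_*$ is not a multiple of a real vector. The first equation and its conjugate then give $C^{ij}=S^{ij}\kappa$, with $S$ a real definite matrix and $\kappa\neq0$ real. This contradicts the second equation, because $J_1\kappa$ and $J_2\kappa$ are independent.

So $\eta_*$ can be taken real and, after a rotation, equal to $(0,1,0)$. Take $v=\partial_2$. Then \eqref{eq:Cstar} says that $C^{11}=C^{12}=0$. The quadratic parts of \eqref{eq:P} give
\[
U_{22;0}=0,\qquad U_{2a;a}=0,\qquad U_{21;0}=U_{20;1}.
\]
Because $\Lambda^2_-\otimes\Lambda^2_+\cong S^2_0$, a sum $S_a\cdot\Phi_a$ vanishes for all $\chi$ only if each $S_a$ is self-dual and $S_a\cdot\Omega_a=0$. So the $U_{2a}$ are self-dual, and
\[
U_{22}\cdot\Omega_0=0,\qquad U_{2a}\cdot\Omega_a=0,\qquad U_{21}\cdot\Omega_0=U_{20}\cdot\Omega_1 .
\]
Differentiating \eqref{eq:alg} gives $U_{2j}\cdot\Omega_0=-U_{20}\cdot\Omega_j$ and $U_{2j}\cdot\Omega_j=U_{20}\cdot\Omega_0$. Hence $U_{20}=0$ and $U_{2j}\cdot\Omega_0=0$, which completes \eqref{eq:v}.
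\end{proof}

\subsection{Integration}
By (G), the bracket $\{H,\xi(v)\}$ is a multiple of $H$ modulo $\xi(v)$. The direction of $v$ is determined by $C$, so this condition and \eqref{eq:v} are semialgebraic conditions on a jet. By (T), they hold on an open subset of some member of~$\cC$. We now work on that subset, and no longer normalize $h$.

The terms of the bracket that are bilinear in $(\xi_0,\eta)$ and in $(\chi,\eta)$ are, up to nonzero factors, $\xi_0\,(Dv^i)\xi_i$ and $\la\chi,\dv v^i\ra\xi_i$. Since $H$ has no such terms, the direction of $v$ depends only on $(x^1,x^2)$. Area-preserving changes of $(x^1,x^2)$ preserve all of our conditions, so we may assume that $v=\partial_2$.

Then $\dv h_{2j}=0$ and $\partial_2\Omega_0=0$. It follows that $\partial_2W=0$, $\partial_2\det h=0$ and $Dh_{2j}=0$. The bracket is now $-\partial_2H$. It has no $\xi_0^2$-term, so it vanishes modulo $\xi_2$. Thus $\partial_2h^{11}=0$, and hence $\partial_2h_{22}=0$. So $h_{22}$ is a function of $x^1$ alone, and another area-preserving change makes $h_{22}=1$.

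By the last condition in \eqref{eq:v}, $\partial_2\Omega_2$ is determined by its products with $\Omega_1$ and $\Omega_2$. This gives
\[
\partial_2\Omega_2=\frac{\partial_2h_{12}}{\det h}\,(\Omega_1-h_{12}\Omega_2).
\]
Here $h_{12}$ depends only on $(x^1,x^2)$, whereas $\dv\det h=C^{22}\neq0$. Applying $\dv$ shows that $\partial_2h_{12}=0$. After adding a function of $x^1$ to $x^2$, we have $h_{12}=0$. The forms $\partial_2\Omega_j$ are then orthogonal to both $\Omega_i$, so they vanish.

Thus, with $y=x^2$, the field $\partial_y$ preserves $\sigma$, has length $s$, and is dual to $s^2\d y$. The closed form $\sigma$ can be written as
\[
\sigma=\d y\w\varpi+\Re\Upsilon,\qquad\Upsilon=(\d x^0-\I\,\d x^1)\w(\Omega_0+\I\,\Omega_1),
\]
where $\varpi=\partial_y\lhk\sigma$ and $\Re\Upsilon$ are closed forms on the quotient by $\partial_y$. By \eqref{eq:alg}, $\Upsilon$ is decomposable. So, up to conjugating $\Upsilon$, the pair $(\varpi/s,\Upsilon)$ is the $\mathrm{SU}(3)$-structure induced on $\partial_y^\perp$. Finally, by \eqref{eq:E1} and \eqref{eq:E2},
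\[
\d\Im\Upsilon=-\d x^{01}\w(D\Omega_0+\partial_1\Omega_1)=0 .
\]
Hence the quotient is K\"ahler, $\Upsilon$ is holomorphic, and $\ell=s=x^0$ is pluriharmonic. Since $f=-\log s$, this is a Monge--Amp\`ere soliton, contrary to the definition of $\cC$. So $Z$ does not exist, and Proposition~\ref{prop:decomp} is proved.\qed

\section{Generality}

The preceding results combine to give the main theorem.

\begin{theorem}\label{thm:main}
For every $\lambda\in\bbR$, the proper gradient $\lambda$-solitons for the closed $\Gtwo$-Laplacian flow depend on exactly $2$ functions of $5$ variables:
\[
d_k=2\,k^5/5!+O(k^4).
\]
For $\lambda\neq0$, this generality is attained by the cones \textup{(a)}. For $\lambda=0$, it is attained both by the cylinders \textup{(b)} and by the Monge--Amp\`ere solitons \textup{(c)}. The class $\mathcal R_\lambda$ of proper gradient $\lambda$-solitons with no nonempty open subset in one of these families depends on functions of at most $4$ variables.
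\end{theorem}

\begin{proof}
Jets in normal coordinates depend continuously on the base point and frame. So the Zariski closure of $\cJ^k$ is unchanged if each soliton is replaced by a dense open subset of itself.

In a member of $\mathcal R_\lambda$, the torsion cannot vanish on an open set, since that set would contain a piece of a cone or a cylinder. Hence there is a dense open set on which $X$ and $\tau$ are nonzero and $\beta\w\beta$ is locally either nowhere zero or identically zero. Propositions~\ref{prop:generic} and~\ref{prop:decomp} give $d_k(\mathcal R_\lambda)=O(k^4)$.

In an arbitrary proper gradient $\lambda$-soliton, the points that have a neighborhood in $\mathcal R_\lambda$ or in one of the three families are dense. The theorem now follows from Proposition~\ref{prop:count}.
\end{proof}

\begin{corollary}\label{cor:torsion}
The proper gradient $\lambda$-solitons whose torsion is nonzero on a dense set depend on exactly $2$ functions of $5$ variables if $\lambda=0$, and on functions of at most $4$ variables if $\lambda\neq0$.
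\end{corollary}

\begin{proof}
The families (a) and (b) are torsion-free, while the members of (c) have nowhere vanishing torsion by Proposition~\ref{prop:MA}.
\end{proof}

\begin{remark}[Comparison with Ricci solitons]
For Ricci solitons in dimension three, the gradient condition reduces $6$ functions of $2$ variables to $2$ functions of $2$ variables~\cite[\S4]{BrSol}. For $\Gtwo$ solitons, it lowers the number of variables as well.
\end{remark}

\begin{remark}[Constant potentials]\label{rem:constant}
If $X=0$, then $\d\tau=\lambda\sigma$, and differentiating $\tau\w{*\sigma}=0$ gives $|\tau|^2=7\lambda$. So Theorem~\ref{thm:main} covers all gradient solitons when $\lambda<0$. When $\lambda=0$, it omits only the torsion-free structures with $X=0$. When $\lambda>0$, it omits only the closed structures with $\Delta_\sigma\sigma=\lambda\sigma$ and $X=0$, about which no claim is made here.
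\end{remark}

\begin{remark}[The remaining solitons]
The exact generality of $\mathcal R_\lambda$ has not been determined. In particular, we do not know whether the bound of four variables in Corollary~\ref{cor:torsion} is attained for $\lambda\neq0$.
\end{remark}

\end{document}
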